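\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pD}{{}^{p}\!D}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

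\title[Irreducible control in matrix groups]{Irreducible control in matrix groups: optimal lengths and stable fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix irreducible subvarieties that generate a complex matrix group $G$ of dimension $n$. We study the variety of all factorisations of a target matrix with factors drawn from these subvarieties in a given order. Every target can be reached with $2n$ factors, but the known general bounds for making all factorisation varieties equidimensional or irreducible are quadratic in $n$. We show that the true worst-case order is $n^{3/2}$, where for irreducibility a correction term is needed if the fundamental group of $G$ is infinite. Next we show that irreducibility is the degree-zero case of a stability theorem. For smooth subvarieties and finite fundamental group, the Borel--Moore homology of every factorisation variety agrees, in a linearly growing range, with the cohomology of a homotopy fibre, which for unipotent subgroups is the loop space of $G$. Finally, if we may choose one-parameter subgroups freely, then the least number of factors that gives irreducible control is $n$ for solvable $G$ and $n+1$ otherwise. This answers a question of Draisma.
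\end{abstract}

\maketitle

\section{Two motivating examples} \label{sec:Motivating}

\subsection{The LU-decomposition with one extra parameter} \label{ssec:LU}

Let $L,U \subseteq \GL_m(\CC)$ be the lower-triangular group and the upper unitriangular group. A matrix lies in $LU$ precisely when its leading principal minors are nonzero. In \cite{Draisma}, the remaining matrices are reached by adding a second factor $U$. This costs $\binom{m}{2}$ extra parameters, and in return every irreducible subvariety of $\GL_m(\CC)$ has an irreducible variety of factorisations.

A single extra parameter achieves the same. Let $J$ be the matrix with ones directly below the diagonal and zeroes elsewhere. For $g \in \GL_m(\CC)$ set $p_i(t):=\sum_j g_{ij}t^{j-1}/(j-1)!$. Then
\[ (g\exp(tJ))_{ij}=p_i^{(j-1)}(t), \]
so the leading $k \times k$-minor of $g \exp(tJ)$ is the Wronskian of the linearly independent polynomials $p_1,\ldots,p_k$. It is therefore a nonzero polynomial in $t$. Hence every fibre of the multiplication map
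\[ L \times U \times \exp(\CC J) \to \GL_m(\CC) \]
is a line with finitely many points removed. Theorem~\ref{thm:Any} extends this to all connected matrix groups.

\subsection{$\SL_m(\CC)$ generated by neighbouring shears} \label{ssec:SLm}

In a control problem one usually cannot choose the subgroups. Suppose that we are given the $2(m-1)$ groups $\{1+tE_{i,i+1}\}$ and $\{1+tE_{i+1,i}\}$ in $\SL_m(\CC)$, a group of dimension $n=m^2-1$. A suitable product of $2n$ of them is the whole group. But many more are needed if the solution sets are to behave well.

Consider a product of $l$ of these groups in which every non-empty fibre has the expected dimension $l-n$. By Lemma~\ref{lm:Criterion}, this is necessary for irreducible varieties to have irreducible pre-images. If we set $t=0$ in all factors of the form $1+tE_{i+1,i}$, for one fixed $i$, then the product lies in a block-triangular subgroup of codimension $i(m-i)$. The pre-image of that subgroup has at least the same codimension, so there are at least $i(m-i)$ such factors. The same holds for $E_{i,i+1}$, and we find
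\begin{equation} \label{eq:Lower}
l \geq 2\sum_{i=1}^{m-1} i(m-i)=\frac{m^3-m}{3}>\frac{n^{3/2}}{3}.
\end{equation}
Our main theorem says that, up to a constant factor, no group and no choice of generating subvarieties is worse than this.

\subsection*{Organisation}
Section~\ref{sec:Intro} contains the definitions, the three theorems, and a discussion of earlier work. Theorems~\ref{thm:Main} and~\ref{thm:Stable} are proved in Section~\ref{sec:Proofs}, together with two results on generating sets of Lie algebras that may be useful elsewhere. Section~\ref{sec:Examples} treats unipotent subgroups and tori, and ends with the proof of Theorem~\ref{thm:Any}.

\section{Introduction and results} \label{sec:Intro}

Throughout, $G$ is a connected complex linear algebraic group of dimension $n \geq 1$, and $(X_a)_{a \in A}$ is a collection of irreducible, locally closed subvarieties that contain $1$ and together generate $G$. A word $w=w_1\ldots w_l$ in the alphabet $A$ determines
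\[ \mu_w: X_w:=X_{w_1} \times \cdots \times X_{w_l} \to G, \quad (x_1,\ldots,x_l) \mapsto x_1 \cdots x_l. \]
We write $e_w:=\dim X_w-n$ for the expected dimension of the fibres. Homotopy and homology refer to the Euclidean topology. Other topological terms refer to the Zariski topology unless we say otherwise. Irreducible sets are non-empty.

Let $H_w$ be the subgroup generated by $X_{w_1},\ldots,X_{w_l}$. It is closed and connected \cite[Proposition I.2.2]{Borel}, and its Lie algebra is generated by those of $H_{w_1},\ldots,H_{w_l}$ \cite[\S II.7]{Borel}.

\begin{de}
A word $w$ is \emph{generating} if $H_w=G$, \emph{dominant} if $\mu_w$ is dominant, and \emph{equidimensional} if all fibres of $\mu_w$ are non-empty of dimension $e_w$. Following \cite{Draisma}, it is \emph{irreducible} if $\mu_w^{-1}(Y)$ is irreducible for every irreducible closed $Y \subseteq G$.
\end{de}

By Remmert's theorem \cite[\S 3.10]{Fischer}, $\mu_w$ is open in the Euclidean topology if and only if all non-empty fibres have dimension $e_w$. So equidimensional words are open, and if the $X_a$ are smooth, then their multiplication maps are faithfully flat. By Lemma~\ref{lm:Criterion}, irreducible words are equidimensional, and the existence of one irreducible word is equivalent to the \emph{irreducible control property} of \cite{Draisma}.

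Let $r$ be the length of a shortest generating word, and set
\[ \lambda:=n \cdot \min\{r,\,150\sqrt{n}\} \leq 150\, n^{3/2}. \]

\begin{thm} \label{thm:Main}
For every $G$ and every collection $(X_a)_{a \in A}$ the following hold.
\begin{enumerate}
\item There is an equidimensional word of length at most $2\lambda$.
\item If $G$ is simply connected, then there is an irreducible word of length at most $3\lambda$.
\item If some irreducible word involves $s$ distinct letters, then there is an irreducible word of length at most $3\lambda+s$. If, in addition, $\pi_1(G)$ is finite, then there is one of length at most $3\lambda+n$.
\end{enumerate}
The exponent $3/2$ is optimal in all three statements, even for one-parameter subgroups of $\SL_m(\CC)$.
\end{thm}

The last sentence is \eqref{eq:Lower}. The term $s$ cannot be omitted for tori; see \S\ref{ssec:Tori}. We have not optimised the constant $150$.

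Irreducibility is a statement about the top Borel--Moore homology of the fibres. The next theorem describes the homology below the top degree. Let $\Phi_w$ be the homotopy fibre of $\mu_w$. It fibres over $X_w$ with fibre the based loop space $\Omega G$.

\begin{thm} \label{thm:Stable}
Assume that the $X_a$ are smooth and that $\pi_1(G)$ is finite. Let $w$ be a concatenation of $k$ generating words. Then for every $g \in G$ and every $i<k-2n$ there is a natural isomorphism
\[ H^i(\Phi_w;\ZZ) \cong H^{\BM}_{2e_w-i}(\mu_w^{-1}(g);\ZZ). \]
Moreover, there is a word $u$ of length at most $\lambda$, depending only on the collection, such that with $uwu$ in place of $w$ the isomorphism holds for all $i<k-1$.
\end{thm}

For general $g$ the fibre is smooth, and the right-hand side is its ordinary cohomology in degree $i$. The theorem covers the singular fibres as well, and the range does not depend on the degrees or dimensions of the $X_a$. If the $X_a$ are unipotent subgroups, then $\Phi_w \simeq \Omega G$, so that the answer depends on $G$ alone.

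Our third theorem concerns the case where the collection may be chosen. A \emph{one-parameter subgroup} is a closed, connected subgroup of dimension one.

\begin{thm} \label{thm:Any}
If $G$ is not solvable, then it has one-parameter subgroups $X_1,\ldots,X_n$ for which the word $(1,2,\ldots,n,1)$ is irreducible, with a smooth multiplication map, and no collection of curves in $G$ has an irreducible word of length at most $n$. If $G$ is solvable, then it has one-parameter subgroups for which $(1,2,\ldots,n)$ is irreducible.
\end{thm}

\begin{re}
Draisma \cite{Draisma}, prompted by a question from the theory of holomorphic factorisations (see \cite{IK}), proved that $v^{n+1}$ is open if $v$ is dominant, and that $v^{n+2}$ is irreducible if $\mu_v$ is birational. Glazer and Hendel \cite[Theorem B]{GH} proved that the product of $n$ dominant morphisms from smooth irreducible varieties to $G$ is flat, and that this number of dominant factors is sharp. Since a dominant word may need $n$ letters, both results give lengths of order $n^2$. We know of no earlier subquadratic bound. For freely chosen one-parameter subgroups, Draisma obtained length less than $1.5\,n$, and asked whether the factor $1.5$ is optimal and whether length $n$ might suffice. Theorem~\ref{thm:Any} settles both questions.
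\end{re}

\begin{re}
The irreducibility of the \emph{general} fibre of a product of two dominant morphisms to a simply connected group is known \cite[Theorem 8.2]{BG}; see also \cite{LST} for word maps. Lemma~\ref{lm:General} is a variant of that result. The excess in \S\ref{ssec:Excess} is modelled on the $L^2$-norms used for random walks on finite groups, as in \cite{BoGa}. Theorem~\ref{thm:Stable} is a finite-dimensional, algebraic counterpart of the fact that the space of \emph{all} controls steering a system to a given target has the homotopy type of a loop space \cite{BL,DR}.
\end{re}

\section{Proofs} \label{sec:Proofs}

\subsection{Irreducible words and their fibres}

\begin{lm} \label{lm:Base}
Let $X \to S$ be a morphism of irreducible varieties, with $S$ smooth, all of whose fibres are irreducible of dimension $e=\dim X-\dim S$. Then for every irreducible variety $Y$ with a morphism to $S$, the fibre product $Y \times_S X$ is irreducible of dimension $\dim Y+e$.
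\end{lm}

\begin{proof}
The fibre product is locally defined in $Y \times X$ by $\dim S$ equations, so each component has dimension at least $\dim Y+e$. The fibres over $Y$ are irreducible of dimension $e$. Hence each component dominates $Y$ and contains the entire fibre over a general point of $Y$. So there is only one component.
\end{proof}

\begin{lm} \label{lm:Criterion}
A word $w$ is irreducible if and only if it is equidimensional and all fibres of $\mu_w$ are irreducible. In that case, $vwv'$ is irreducible for all words $v,v'$.
\end{lm}

\begin{proof}
Let $w$ be irreducible, so that $\mu_w$ is surjective with irreducible fibres. Given $g \in G$, choose an irreducible curve $C \ni g$ that meets the dense open set over which the fibres have dimension $e_w$. Then $\mu_w^{-1}(C)$ is irreducible of dimension $e_w+1$, and $\mu_w^{-1}(g)$ is a proper closed subset of it. So this fibre has dimension at most, and hence exactly, $e_w$. The converse follows from Lemma~\ref{lm:Base}. So does the last statement, since $\mu_{vwv'}^{-1}(g)$ is the base change of $\mu_w$ along the map $X_v \times X_{v'} \to G$, $(x,x') \mapsto \mu_v(x)^{-1}g\mu_{v'}(x')^{-1}$.
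\end{proof}

\subsection{The excess of a word} \label{ssec:Excess}

In order to pass to quotients of $G$ and to normalisations of the $X_a$, we allow in \S\ref{ssec:Excess} and \S\ref{ssec:Main} that $X_a$ is any irreducible variety with a morphism to $G$ whose image contains $1$. We suppress this morphism from the notation.

For an irreducible closed $Z \subseteq G$, let $\delta_w(Z)$ be the codimension in $X_w$ of $\mu_w^{-1}(z)$ for general $z \in Z$, or $\infty$ if this fibre is empty. Define the \emph{excess}
\[ \eps_w(Z):=n+\dim Z-2\delta_w(Z), \qquad \eps(w):=\max_Z \eps_w(Z). \]
By analogy with semismall maps, we call $w$ \emph{semismall} if $\eps(w) \leq 0$. The closure $Z$ of the image of $\mu_w$ has excess $n-\dim Z$, so semismall words are dominant, and in particular generating.

\begin{lm} \label{lm:Step}
For all words $w,v$ we have $\eps(wv) \leq \eps(w)$. If $\eps_{wv}(Z)=\eps(w)$, then $ZH_v=Z$.
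\end{lm}

\begin{proof}
Let $a$ be a letter and let $\delta_{wa}(Z)<\infty$. We will find a $Z'$ with $\eps_{wa}(Z) \leq \eps_w(Z')$, such that equality forces $Z'=Z$ and $ZH_a=Z$. The lemma then follows by removing the letters of $v$ one by one, starting with the last.

Choose a component $T$ of $\mu_{wa}^{-1}(Z)$ that dominates $Z$ and has dimension $\dim Z+\dim X_{wa}-\delta_{wa}(Z)$. Let $T' \subseteq G \times X_a$ be the closure of its image under $\mu_w \times \mathrm{id}$, and let $Z'$ be the closure of the projection of $T'$ to $G$. A general fibre of $T \to T'$ embeds into the fibre of $\mu_w$ over a general point of $Z'$, so
\[ \dim T \leq \dim T'+\dim X_w-\delta_w(Z'). \]
Now $T' \subseteq Z' \times X_a$, and $(g,x) \mapsto (gx,x)$ embeds $T'$ into $Z \times X_a$. Hence
\[ \dim T' \leq \min\{\dim Z,\dim Z'\}+\dim X_a. \]
Together these inequalities give
\[ \eps_{wa}(Z) \leq \eps_w(Z')-|\dim Z-\dim Z'|. \]
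If $\eps_{wa}(Z)=\eps_w(Z')$, then $\dim Z=\dim Z'$ and $T'=Z' \times X_a$. So $Z'x=Z$ for all $x \in X_a$. Taking $x=1$ gives $Z'=Z$, and then $ZH_a=Z$.
\end{proof}

\begin{lm} \label{lm:Quotient}
Let $N \subseteq G$ be a closed, connected, normal subgroup of dimension $d$. If $w$ is semismall for the induced morphisms $X_a \to G/N$, and $N \subseteq H_v$, then $wv^d$ is semismall for $G$.
\end{lm}

\begin{proof}
Let $w'$ be any word that is semismall for $G/N$, and use bars for objects in $G/N$. Let $\bar{Z}$ be the closure of the image of $Z$, and set $c:=\dim Z-\dim \bar{Z}$. Over a general point of $\bar{Z}$ lies a $c$-dimensional family of general points of $Z$, so $\bar{\delta}_{w'}(\bar{Z}) \leq \delta_{w'}(Z)-c$. Therefore
\[ \eps_{w'}(Z) \leq \bar{\eps}_{w'}(\bar{Z})+d-c \leq d-c. \]
So $\eps(w') \leq d$, and $\eps_{w'}(Z) \leq 0$ whenever $ZN=Z$.

By Lemma~\ref{lm:Step} for $G/N$, this applies to every $w'=wv^i$. If $\eps(wv^{i+1})=\eps(wv^i)$, then by Lemma~\ref{lm:Step} for $G$ the maximum $\eps(wv^{i+1})$ is attained at a $Z$ with $ZN=Z$, and so it is at most $0$. Thus the non-increasing sequence of integers $\eps(wv^i)$ starts at a value $\leq d$ and decreases strictly as long as it is positive.
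\end{proof}

\begin{lm} \label{lm:Two}
If $u$ and $v$ are semismall, then $uv$ is equidimensional. Moreover, if $F$ is a component of a fibre of $\mu_{uv}$, and $Z$ is the closure of its image under $(x,y) \mapsto \mu_u(x)$, then $\eps_u(Z)=0$.
\end{lm}

\begin{proof}
As $u$ and $v$ are dominant, $\mu_{uv}$ is surjective. If $F$ lies over $g$, then
\begin{align*}
e_{uv} \leq \dim F &\leq \dim Z+(\dim X_u-\delta_u(Z))+(\dim X_v-\delta_v(Z^{-1}g))\\
&=e_{uv}+\tfrac12\big(\eps_u(Z)+\eps_v(Z^{-1}g)\big) \leq e_{uv}. \qedhere
\end{align*}
\end{proof}

In view of Lemma~\ref{lm:Quotient}, we need a short word $v$ such that $H_v$ contains a normal subgroup of positive dimension. This is a problem about Lie algebras.

\subsection{Generating an ideal with few elements} \label{ssec:Lie}

All Lie algebras here are complex and finite-dimensional, and $\langle T \rangle$ is the subalgebra generated by $T$. We use the theorems of Levi and Malcev and other standard facts from \cite[\S\S 5--6]{Bourbaki}. The following lemma is the source of the square root.

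\begin{lm} \label{lm:Pairs}
Let a Lie algebra $\fg$ be generated by a set $S$. Then $\fg$ is spanned by Lie monomials in $S$ each of which involves at most $\sqrt{2\dim \fg}$ distinct elements of $S$.
\end{lm}

\begin{proof}
We may assume that $S=\{x_1,\ldots,x_p\}$. Order $\NN^p$ first by total degree and then lexicographically, and filter $\fg$ by the spans of the monomials of multidegree at most $\alpha$. The associated graded Lie algebra $\gr \fg$ is $\NN^p$-graded, has the same dimension as $\fg$, and is generated by elements $\bar{x}_i$ whose degrees are the unit vectors $\mathbf{e}_i$. Let $D$ be the set of $\alpha$ with $\gr_\alpha \fg \neq 0$. Then $|D| \leq \dim \fg$, and $\fg$ is spanned by the monomials with multidegree in $D$. So it suffices to show that $|D| \geq k+\binom{k}{2}$ if some $\alpha \in D$ has a support of size $k$.

If $\beta \in D$ and $\beta_i>0$, then $\gr_\beta \fg$ lies in the ideal generated by $\bar{x}_i$. Hence it contains a nonzero monomial
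\begin{equation} \label{eq:Monomial}
[\cdots[[\bar{x}_i,\bar{x}_{i_2}],\bar{x}_{i_3}],\ldots,\bar{x}_{i_q}]
\end{equation}
that starts with $\bar{x}_i$. The degrees of all its initial segments lie in $D$. In particular, $\mathbf{e}_i \in D$ for each $i$ in the support of $\alpha$.

For distinct $i,j$ in this support, choose $\beta \in D$ of minimal total degree subject to $\beta_i,\beta_j>0$. By minimality, the monomial \eqref{eq:Monomial} ends with $\bar{x}_j$. So $\beta-\mathbf{e}_j \in D$, and by symmetry $\beta-\mathbf{e}_i \in D$. Also by minimality, $\beta-\mathbf{e}_l \notin D$ for $l \neq i,j$. Thus $\beta$ determines the pair $\{i,j\}$, and we have found $\binom{k}{2}$ further elements of $D$.
\end{proof}

\begin{lm} \label{lm:Semisimple}
Every generating set $S$ of a semisimple Lie algebra $\fl$ of rank $\rho$ has a generating subset of size at most $32\rho$.
\end{lm}

\begin{proof}
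We first show that $31\rho$ elements suffice if $\fl$ is simple. In the exceptional types this holds because $\dim \fl \leq 31\rho$. In the classical types, let $V$ be the defining representation, of dimension $m \leq 2\rho+1$. Then $S$ generates the associative algebra $\End(V)$. Every generating set of this algebra has a generating subset of size at most $2m-1$; this is \cite[Theorem 3.3]{BF}, which builds on work of Laffey. Such a subset of $S$ generates a Lie algebra $\fh \subseteq \mathfrak{sl}(V)$ that is irreducible on $V$, and hence semisimple. The tensor product of an irreducible $\fh$-module with a module of dimension $m$ has at most $m$ irreducible summands. So $V \otimes V^*$ has length at most $m$, and any chain of subalgebras from $\fh$ to $\fl$ has at most $m$ steps. Hence $3m \leq 9\rho$ elements suffice.

In general, we thus find at most $31\rho$ elements generating a subalgebra that maps onto each simple factor of $\fl$. By Goursat's lemma, such a subalgebra is a product of diagonally embedded simple algebras, one for each block of a partition of the set of factors. Enlarging the subalgebra strictly refines the partition, so at most $\rho$ more elements are needed.
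\end{proof}

\begin{prop} \label{prop:Ideal}
Let a Lie algebra $\fg$ of dimension $n \geq 1$ be generated by a set $S$. Then there is a subset $T \subseteq S$ of size at most $150\sqrt{n}$ such that $\langle T \rangle$ contains a nonzero ideal of $\fg$.
\end{prop}

\begin{proof}
Set $\kappa:=\sqrt{2n}$. We construct $T$ in three steps, enlarging it as we go.

\smallskip
\emph{Step 1. There are a set $T$ of size at most $64\kappa+\log_2 n$ and an ideal $I$, such that $\langle T \rangle \cap I \neq 0$ and such that the image of $\fg$ in $\mathfrak{gl}(I)$ has a Levi subalgebra of rank at most $\kappa$.}

Let $\fl=\fl_1 \oplus \cdots \oplus \fl_p$ be a Levi subalgebra of $\fg$, with $\fl_i$ simple of rank $\rho_i$, and let $\pi_i:\fg \to \fl_i$ be the projections. Call $i$ and $j$ \emph{linked} if $\fl_i$ and $\fl_j$ both act nontrivially on some irreducible $\fl$-submodule of $\fg$. In particular, $i$ is linked to itself. Let $\sigma_i$ be the sum of the $\rho_j$ over all $j$ linked to $i$.

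An irreducible $\fl$-module on which the factors indexed by $P$ act nontrivially has dimension at least $\prod_{i \in P}(1+\rho_i) \geq \sum_{i<j \text{ in } P}\rho_i\rho_j$. Summing over a decomposition of $\rad \fg$, and using $\rho_i^2 \leq \dim \fl_i$, we obtain
\[ \sum_i \rho_i\sigma_i \leq \dim \fl+2\dim \rad \fg \leq \kappa^2. \]
Call $i$ \emph{heavy} if $\sigma_i>\kappa$, and \emph{light} otherwise. Then the heavy factors have total rank at most $\kappa$. If there is no light index, then we take $I=\fg$ and let $T$ consist of one nonzero element.

Otherwise, choose a light $i$ with $\dim \fl_i$ maximal. By Lemma~\ref{lm:Semisimple} there is a $T$ of size at most $64\kappa$ such that $\langle T \rangle$ maps onto the direct sum of $\fl_i$ and all heavy factors. So $\langle T \rangle$ contains a simple subalgebra $\fs$ that maps isomorphically onto $\fl_i$ and to zero in all heavy factors. By the choice of $i$, each $\pi_j|_\fs$ is zero or an isomorphism. Let $P(\fs)$ be the set of $j$ with $\pi_j(\fs) \neq 0$. It consists of light indices.

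Suppose that $P(\fs)$ contains distinct indices $j,j'$. The image of $\fs$ in $\fl_j \oplus \fl_{j'}$ is the graph of an isomorphism, which is a maximal subalgebra. So after adding one element to $T$ we may assume that $\langle T \rangle$ maps onto $\fl_j \oplus \fl_{j'}$. Choose a Levi subalgebra $\fh$ of $\langle T \rangle$ containing $\fs$, and let $\fs' \neq \fs''$ be its simple factors that map isomorphically onto $\fl_j$ and $\fl_{j'}$. Then $\fs$ projects nontrivially to both. If $\pi_k(\fs') \neq 0$, then the ideal $\ker \pi_k|_\fh$ lies in the sum of the factors other than $\fs'$, so it does not contain $\fs$. Thus $P(\fs') \subseteq P(\fs)$, and for dimension reasons $\pi_k(\fs')=\fl_k$ for all $k \in P(\fs')$. The same holds for $\fs''$. Since $\fs'$ and $\fs''$ commute, $P(\fs')$ and $P(\fs'')$ are disjoint. So we can replace $\fs$ by one of $\fs',\fs''$ and thereby at least halve $|P(\fs)|$.

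After at most $\log_2 n$ repetitions, $P(\fs)$ consists of one light index, which we again call $i$. Let $I$ be the ideal generated by $\fl_i$. The image of $\fs \subseteq \fl_i+\rad \fg$ in $\fg/I$ is solvable, so $\fs \subseteq I$.

Finally, $\fg$ is the sum of $W:=[\fl_i,\fg]$ and the centraliser of $\fl_i$, and this centraliser preserves $W$. Hence $\langle W \rangle$ is an ideal, and it equals $I$. If $j$ is not linked to $i$, then $\fl_j$ centralises $W$, and therefore $I$. So the image of $\fl$ in $\mathfrak{gl}(I)$ has rank at most $\sigma_i \leq \kappa$.

\smallskip
\emph{Step 2. We remove the nilpotent part of the action.}

Let $\fq$ be the image of $\fg$ in $\mathfrak{gl}(I)$, and fix a nonzero $v \in \langle T \rangle \cap I$. By Lemma~\ref{lm:Semisimple}, after adding at most $32\kappa$ elements to $T$, the image of $\langle T \rangle$ in $\fq$ contains a Levi subalgebra $\fm$ of $\fq$. For $x \in S$, let $y_x$ be the component in $\rad \fq$ of the image of $x$ in $\fq=\fm \oplus \rad \fq$. Then $\fq$ is generated by $\fm$ and the $y_x$. For the present $T$ and every larger one,
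\begin{equation} \label{eq:Stable}
\langle T \rangle \cap I \text{ is stable under $\fm$ and under $y_x$ for all $x \in T$.}
\end{equation}

Let $\fu$ be the ideal of $\fq$ generated by the brackets $[y_x,y_{x'}]$ and $[z,y_x]$, for $x,x' \in S$ and $z \in \fm$. The $y_x$ are central modulo $\fu$. Since $\fu \subseteq [\fq,\rad \fq]$, it acts nilpotently on $I$. Let $M_0$ be the $\fq$-module generated by $v$, set $M_{k+1}:=\fu M_k$, and let $M_c$ be the last nonzero term. Filter $\fq$ by $\fq_0:=\fq$, $\fq_1:=\fu$, and $\fq_{k+1}:=[\fu,\fq_k]$ for $k \geq 1$.

The graded Lie algebra $\gr \fq \ltimes \gr M$, in which $\gr M$ is an abelian ideal, has dimension at most $2n$. It is generated by the classes in degree $0$ of $v$, of the elements of $\fm$, and of the $y_x$, together with the classes in degree $1$ of the brackets above. Monomials in these generators are homogeneous, and each lies in $\gr \fq$ or in $\gr M$. So by Lemma~\ref{lm:Pairs}, some monomial in at most $2\sqrt{n}$ distinct generators is a nonzero element of $\gr_c M=M_c$. Evaluating the same monomial in $\fq \ltimes M_0$ gives a nonzero $v' \in M_c$. Each generator involves at most two of the $y_x$. Hence by \eqref{eq:Stable}, after adding at most $4\sqrt{n}$ elements to $T$, we have $v' \in \langle T \rangle$.

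\smallskip
\emph{Step 3. We find a common eigenvector.}

On $M_c$ the $y_x$ commute with each other and with $\fm$. Let $R$ be the commutative unital algebra that they generate in $\End(M_c)$. If $\dim Rv'>1$, then some $y_x$ is not a scalar on $Rv'$. There is then a polynomial $f$ such that $f(y_x)$ is nonzero on $Rv'$ and has rank at most $\frac12 \dim Rv'$ there. Indeed, if $y_x$ has several eigenvalues, take the projection onto a smallest generalised eigenspace. If it has a single eigenvalue $t$, take the last nonzero power of $y_x-t$, whose square is zero. Add $x$ to $T$ and replace $v'$ by $f(y_x)v'$. This vector is nonzero, lies in $\langle T \rangle$, and generates an $R$-module of at most half the previous dimension.

After at most $\log_2 n$ repetitions, $v'$ is an eigenvector of all $y_x$. The $\fm$-module generated by $v'$ is then stable under $\fq$, so it is an ideal of $\fg$, and it lies in $\langle T \rangle$ by \eqref{eq:Stable}. In total,
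\[ |T| \leq 96\sqrt{2n}+4\sqrt{n}+2\log_2 n \leq 150\sqrt{n}. \qedhere \]
\end{proof}

\subsection{Short irreducible words} \label{ssec:Main}

\begin{prop} \label{prop:Semismall}
There is a semismall word of length at most $\lambda$.
\end{prop}

\begin{proof}
For the trivial group the empty word is semismall. So Lemma~\ref{lm:Quotient} with $N=G$ gives a semismall word of length $rn$.

We prove the bound $150\,n^{3/2}$ by induction on $n$. Apply Proposition~\ref{prop:Ideal} to the union of the Lie algebras of the groups $H_a$, $a \in A$. This gives a word $v$ of length at most $150\sqrt{n}$ such that the Lie algebra of $H_v$ contains a nonzero ideal of the Lie algebra of $G$. That ideal lies in the Lie algebra of every conjugate of $H_v$. So the identity component $N$ of $\bigcap_{g \in G} gH_vg^{-1}$ has dimension $d>0$. By induction, $G/N$ has a semismall word $w$ of length at most $150(n-d)^{3/2}$. By Lemma~\ref{lm:Quotient}, $wv^d$ is semismall for $G$, and its length is at most $150\,n^{3/2}$.
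\end{proof}

For a dominant word $w$, let $K_w$ be the algebraic closure of $\CC(G)$ in $\CC(X_w)$, and set $c(w):=[K_w:\CC(G)]$. This is the number of components of a general fibre of $\mu_w$.

\begin{lm} \label{lm:General}
Let $u$ be dominant. If $G$ is simply connected, then $c(uu)=1$. In general, if an irreducible word $z$ involves $s$ distinct letters, then $c(uuv)=1$ for some word $v$ of length at most $\min\{s,\log_2|\pi_1(G)|\}$.
\end{lm}

\begin{proof}
The numbers $c(w)$ depend only on function fields, so we may replace each $X_a$ by its normalisation. For dominant $w$, let $\tilde{G}_w \to G$ be the normalisation of $G$ in $K_w$. It is a finite map of degree $c(w)$, and $\mu_w$ lifts to a morphism $\nu_w:X_w \to \tilde{G}_w$.

Let $v$ be any word and let $x \in X_v$. The morphism $X_w \to \tilde{G}_{wv}$, $y \mapsto \nu_{wv}(y,x)$, is dominant, and it embeds $K_{wv}$ into $K_w$. This gives a finite surjective morphism $\tilde{G}_w \to \tilde{G}_{wv}$ that covers right translation by $\mu_v(x)$. Hence $c(wv)$ divides $c(w)$. Moreover, if $\tilde{G}_w$ is \'etale over an open set $O \subseteq G$, then $\tilde{G}_{wv}$ is \'etale over $O\mu_v(x)$. If $O$ is non-empty and $v$ is dominant, then these translates cover $G$.

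It follows that $\tilde{G}_w \to G$ is \'etale for every word $w$ that starts with $uu$. In particular, $c(w) \leq |\pi_1(G)|$, which proves the first statement. Furthermore, $\tilde{G}_w$ has the structure of an algebraic group such that $\tilde{G}_w \to G$ is a homomorphism.

Suppose that $c(w)>1$. If $X_a \to G$ lifted to $\tilde{G}_w$ for every letter $a$ of $z$, then so would $\mu_z$, contradicting $c(z)=1$. So pick a letter $a$ of $z$ for which there is no lift. Then $a$ does not occur in $w$, as otherwise a restriction of $\nu_w$ would be a lift. Also $c(wa)<c(w)$, as otherwise $\tilde{G}_{wa} \cong \tilde{G}_w$ over $G$ and a restriction of $\nu_{wa}$ would be a lift. Starting from $w=uu$, we append such letters until $c(w)=1$. Each step uses a new letter of $z$ and at least halves $c(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $u$ be a semismall word of length at most $\lambda$. By Lemma~\ref{lm:Two}, $uu$ is equidimensional, which proves (1).

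For (2) and (3), Lemma~\ref{lm:General} gives a word $w=uuv$ with $c(w)=1$. Here $v$ is empty in case (2), and has length at most $s$ in case (3). If $\pi_1(G)$ is finite, then a Levi subgroup of $G$ is semisimple, and $|\pi_1(G)| \leq 2^{\operatorname{rank} G} \leq 2^n$, so that $v$ has length at most $n$. It remains to prove that $wu$ is irreducible.

By Lemma~\ref{lm:Step}, $w$ is semismall, so $wu$ is equidimensional. Since $uv$ is generating, the same lemma shows that $\eps_w(Z)=0$ only for $Z=G$. Fix $g \in G$. By Lemma~\ref{lm:Two}, every component of $\mu_{wu}^{-1}(g)$ dominates $G$ via $(x,y) \mapsto \mu_w(x)$.

Let $O \subseteq G$ be a dense open set over which the fibres of $\mu_w$ are irreducible of dimension $e_w$. The open subset of $\mu_{wu}^{-1}(g)$ defined by $\mu_w(x) \in O$ meets every component. It is the base change of $\mu_w^{-1}(O) \to O$ along the map $y \mapsto g\mu_u(y)^{-1}$, defined on a non-empty open subset of $X_u$. So it is irreducible by Lemma~\ref{lm:Base}. Hence $\mu_{wu}^{-1}(g)$ is irreducible, and Lemma~\ref{lm:Criterion} completes the proof.
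\end{proof}

\subsection{The homology of the fibres}

We now assume that the $X_a$ are smooth and that $\pi_1(G)$ is finite. Let $PG$ be the group of continuous paths $\gamma:[0,1] \to G$ with $\gamma(0)=1$, and define
\[ p_w:E_w:=PG \times X_w \to G, \quad (\gamma,x) \mapsto \gamma(1)\mu_w(x). \]
This map is $PG$-equivariant, and $PG \to G$ has local sections, so $p_w$ is a locally trivial bundle. Its fibre is $\Phi_w$. Since $\pi_1(G)$ is finite, $\Omega G$, and hence $\Phi_w$, has finitely generated homology in each degree. The constant path gives a homotopy equivalence $\iota:X_w \to E_w$ with $p_w \circ \iota=\mu_w$. For $g \in G$ it induces a map of pairs, and hence maps
\begin{equation} \label{eq:Map}
\begin{aligned}
H^{j-2n}(\Phi_w) &\cong H^j(E_w,E_w \setminus p_w^{-1}(g))\\
&\to H^j(X_w,X_w \setminus \mu_w^{-1}(g)) \cong H^{\BM}_{2\dim X_w-j}(\mu_w^{-1}(g)).
\end{aligned}
\end{equation}
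For $j=i+2n$ this is the map in Theorem~\ref{thm:Stable}.

Fix a field $\FF$. We work with bounded-below complexes of sheaves of $\FF$-vector spaces in the Euclidean topology, with algebraically constructible cohomology, and with the middle perverse t-structure \cite{BBD}. Write $i_z$ for the inclusion of a point or stratum $z$. A complex $C$ on $G$ lies in $\pD^{\geq j}$ if and only if, for every irreducible closed $Z$ and general $z \in Z$, the costalk $i_z^!C$ lies in degrees $\geq j+\dim Z$. We also use that pull-back along a smooth map with connected fibres of dimension $d$, shifted by $[d]$, is t-exact and preserves simple perverse sheaves \cite[4.2.4--4.2.6]{BBD}.

Define $C_w$ by the distinguished triangle
\[ Rp_{w*}\FF \to R\mu_{w*}\FF \to C_w \to {}. \]
The map on costalks at $g$ of the first arrow is \eqref{eq:Map} with coefficients in $\FF$. The first term has locally constant cohomology sheaves of finite rank, so it lies in $\pD^{\geq n}$. Since $\iota$ is a homotopy equivalence,
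\begin{equation} \label{eq:Acyclic}
R\Hom(\mathcal{E},C_w)=0 \quad \text{for every local system $\mathcal{E}$ on $G$.}
\end{equation}
For a word $v$, let $\pr,\alpha:G \times X_v \to G$ be the maps $\pr(h,x)=h$ and $\alpha(h,x)=h\mu_v(x)$. Both are trivial bundles with fibre the connected manifold $X_v$. As $E_{wv}=E_w \times X_v$, base change along $\pr$ gives
\begin{equation} \label{eq:Average}
C_{wv} \cong R\alpha_*\pr^*C_w.
\end{equation}

\begin{lm} \label{lm:Gain}
If $C_w \in \pD^{\geq j}$ and $v$ is generating, then $C_{wv} \in \pD^{\geq j+1}$.
\end{lm}

\begin{proof}
Otherwise, a simple subobject $\mathcal{S}$ of the lowest perverse cohomology sheaf of $C_{wv}$ gives a nonzero morphism $\mathcal{S}[-i] \to C_{wv}$ with $i \leq j$. By \eqref{eq:Average} and adjunction, there is a nonzero morphism $\alpha^*\mathcal{S}[-i] \to \pr^*C_w$. By t-exactness, $i=j$, and the simple perverse sheaf $\alpha^*\mathcal{S}[\dim X_v]$ embeds into $\pr^*({}^p\!H^jC_w)[\dim X_v]$. Hence $\alpha^*\mathcal{S} \cong \pr^*\mathcal{S}'$ for some composition factor $\mathcal{S}'$ of ${}^p\!H^jC_w$.

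Let $\Sigma,\Sigma' \subsetneq G$ be the sets of points near which the cohomology sheaves of $\mathcal{S}$, respectively $\mathcal{S}'$, are not all locally constant. Then $\alpha^{-1}(\Sigma)=\pr^{-1}(\Sigma')$, that is, $\Sigma=\Sigma'\mu_v(x)$ for all $x \in X_v$. Taking $x=(1,\ldots,1)$ gives $\Sigma=\Sigma'$. So $\Sigma$ is stable under right translation by $H_v=G$, and is therefore empty. Thus $\mathcal{S}$ is a shifted local system, which contradicts \eqref{eq:Acyclic} for $wv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Stable}]
Suppose that $i_g^!C_w$ lies in degrees $\geq b$ for every field $\FF$. Then the mapping cone of the map of pairs in \eqref{eq:Map} has no cohomology in degrees $\leq b$ over any field. Its homology is finitely generated in each degree, so the same holds over $\ZZ$. Hence \eqref{eq:Map} is an isomorphism over $\ZZ$ for $j<b$, that is, for $i<b-2n$.

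For the empty word, $R\mu_*\FF$ is the skyscraper sheaf at $1$, so $C_\emptyset \in \pD^{\geq 0}$. By Lemma~\ref{lm:Gain}, $C_w \in \pD^{\geq k}$. So we may take $b=k$, and this proves the first statement.

For the second statement, let $u$ be the semismall word from Proposition~\ref{prop:Semismall}, and set $d:=\dim X_u$. By the last isomorphism in \eqref{eq:Map}, the costalk of $R\mu_{u*}\FF$ at a general point of $Z$ lies in degrees $\geq 2\delta_u(Z) \geq n+\dim Z$. So $R\mu_{u*}\FF \in \pD^{\geq n}$ and $C_u \in \pD^{\geq n-1}$. By Lemma~\ref{lm:Gain}, $C:=C_{uw}$ lies in $\pD^{\geq j}$ with $j:=n+k-1$.

Define $f:X_u \to G$ by $f(x):=g\mu_u(x)^{-1}$. By \eqref{eq:Average} and base change,
\[ i_g^!C_{uwu} \cong R\Gamma(X_u,f^!C)[-2d]. \]
Stratify $G$ into smooth, irreducible, locally closed pieces $Z$, such that $i_Z^!C$ has locally constant cohomology sheaves, in degrees $\geq j-\dim Z$, and such that the fibres of $f$ over $Z$ have a constant codimension $\delta$. As $u$ is semismall, $2\delta \geq n+\dim Z$. Let $f_Z:f^{-1}(Z) \to Z$ be the restriction. For a local system $\mathcal{E}$ on $Z$, the complex $f_Z^!\mathcal{E}$ is the tensor product of $f_Z^*\mathcal{E}[-2\dim Z]$ with the dualising complex of $f^{-1}(Z)$. So it lies in degrees
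\[ \geq 2\dim Z-2\dim f^{-1}(Z)=2\delta-2d. \]
Now $i_g^!C_{uwu}$ is an iterated extension of the complexes $R\Gamma(f^{-1}(Z),f_Z^!i_Z^!C)[-2d]$, and each of these lies in degrees $\geq j-\dim Z+2\delta \geq j+n$. So for $uwu$ we may take $b=2n+k-1$.
\end{proof}

\section{Examples} \label{sec:Examples}

\subsection{Unipotent subgroups} \label{ssec:Unipotent}

Let $G$ be simple and simply connected, with exponents $m_1,\ldots,m_\rho$, and let the $X_a$ be any closed unipotent subgroups that generate $G$. Then $X_w$ is contractible, so $\Phi_w \simeq \Omega G$. By Bott's theorem \cite{Bott}, the cohomology of $\Omega G$ is torsion-free with Poincar\'e series $\prod_{j}(1-t^{2m_j})^{-1}$. So in the range of Theorem~\ref{thm:Stable}, the group $H^{\BM}_{2e_w-i}(\mu_w^{-1}(g);\ZZ)$ is free for every $g$, and its rank is the coefficient of $t^i$ in this series.

For the two shear groups in $\SL_2(\CC)$ and $w=(12)^k$, we get $\ZZ$ for even $i$ and $0$ for odd $i$, when $0 \leq i<k-6$. Here a general fibre is a smooth affine variety of dimension $2k-3$, and so has no cohomology above that degree. Hence the range in Theorem~\ref{thm:Stable} cannot grow faster than linearly.

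\subsection{Tori} \label{ssec:Tori}

Let $G=(\CC^*)^2$, and let $P$ be a product of distinct primes $p_1,\ldots,p_s$. Set $k_0:=0$ and $k_a:=P/p_a$ for $a=1,\ldots,s$, and let $X_a:=\{(t,t^{k_a}) \mid t \in \CC^*\}$. Each $\mu_w$ is a homomorphism of tori, and it is surjective with connected kernel precisely when the vectors $(1,k_a)$, for $a$ in $w$, span $\ZZ^2$. This is the case if all letters occur. If a letter $a \geq 1$ is missing, then all remaining second coordinates are divisible by $p_a$. So irreducible words exist, but they have length at least $s$, while $n=2$. The additional term in Theorem~\ref{thm:Main}(3) is therefore necessary.

\subsection{One-parameter subgroups of an arbitrary group}

We use the big cell, as in \cite{Draisma}, but move it by a single regular unipotent subgroup. A fixed-point argument replaces the Wronskians of \S\ref{ssec:LU}.

\begin{proof}[Proof of Theorem~\ref{thm:Any}]
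Let $U$ be a unipotent group, and let $\xi_1,\ldots,\xi_l$ be a basis of its Lie algebra such that $\xi_i,\ldots,\xi_l$ span an ideal for every $i$. Then the multiplication map $\prod_i \exp(\CC\xi_i) \to U$ is an isomorphism of varieties. Any vector outside the derived algebra can serve as $\xi_1$. A connected solvable group is the semidirect product of a torus and a unipotent group, so it, too, is isomorphic via multiplication to a product of one-parameter subgroups. This proves the statement for solvable $G$.

Now assume that $G$ is not solvable. Let $R$ be its unipotent radical and let $L$ be a Levi subgroup, with maximal torus $T$ and opposite maximal unipotent subgroups $U_+,U_-$. Then $B_\pm:=TU_\pm R$ are Borel subgroups of $G$. Multiplication maps $U_- \times B_+$ isomorphically onto the open set $O:=B_-B_+$ \cite[\S IV.14]{Borel}.

Let $\xi$ be a sum of nonzero root vectors, one for each negative simple root, and set $X_1:=\exp(\CC\xi) \subseteq U_-$. Since $\xi$ is not in the derived algebra of the Lie algebra of $U_-$, the first paragraph gives one-parameter subgroups $X_2,\ldots,X_n$ such that $X_1 \times \cdots \times X_n \to O$ is an isomorphism. The multiplication map of $(1,2,\ldots,n,1)$ is then $O \times X_1 \to G$. Via $(h,x) \mapsto (hx,x)$, we identify it with the projection to $G$ of the open set
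\[ \{(g,x) \in G \times X_1 \mid gx^{-1} \in O\}. \]
So it is smooth, and its fibres are open subsets of $X_1 \cong \CC$. By Lemma~\ref{lm:Criterion}, it remains to show that no fibre is empty.

The set $\Sigma:=\{g \in G \mid gX_1 \cap O=\emptyset\}$ is closed, and it is stable under $B_-$ on the left and under $X_1$ on the right. If it is non-empty, then by Borel's fixed point theorem its image in the complete variety $B_-\backslash G$ contains an $X_1$-fixed point $B_-g$. This means that $X_1 \subseteq g^{-1}B_-g$. But $\exp(\xi)$ is a regular unipotent element of $L$, and so lies in exactly one Borel subgroup \cite[\S 3]{Steinberg}. Hence $g \in B_-$, and so $1 \in \Sigma$. This contradicts $1 \in O$.

Finally, suppose that some collection of curves has an irreducible word $w$ of length at most $n$. By Lemma~\ref{lm:Criterion}, $w$ has length $n$ and $\mu_w$ is bijective. Since $G$ is smooth, Zariski's main theorem shows that $\mu_w$ is an isomorphism. So $G$ is a product of smooth affine curves, and $\pi_3(G)=0$. But $\pi_3(G)$ is free abelian of rank the number of simple factors of $L$ \cite{Bott}, and this number is positive because $G$ is not solvable.
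\end{proof}

\begin{thebibliography}{BBD82}

\bibitem[BBD82]{BBD}
A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BF25]{BF}
Y.~Blumenthal and U.~First, \emph{Irredundant generating sets for matrix algebras}, arXiv:2503.19387.

\bibitem[BL15]{BL}
F.~Boarotto and A.~Lerario, \emph{Homotopy properties of endpoint maps and a theorem of Serre in subriemannian geometry}, arXiv:1502.07452.

\bibitem[Bor91]{Borel}
A.~Borel, \emph{Linear algebraic groups}, 2nd edition, Springer, 1991.

\bibitem[Bot56]{Bott}
R.~Bott, \emph{An application of the Morse theory to the topology of Lie-groups}, Bull. Soc. Math. France 84 (1956), 251--281.

\bibitem[Bou89]{Bourbaki}
N.~Bourbaki, \emph{Lie groups and Lie algebras}, Chapter I, Springer, 1989.

\bibitem[BG08]{BoGa}
J.~Bourgain and A.~Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $\SL_2(\FF_p)$}, Ann. of Math. 167 (2008), 625--642.

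\bibitem[BG25]{BG}
E.~Breuillard and I.~Glazer, \emph{Word maps and random words}, arXiv:2502.00417.

\bibitem[DR11]{DR}
J.~Dominy and H.~Rabitz, \emph{Dynamic homotopy and landscape dynamical set topology in quantum control}, arXiv:1102.4360.

\bibitem[Dra22]{Draisma}
J.~Draisma, \emph{The irreducible control property in matrix groups}, Linear Algebra Appl. 634 (2022), 15--29.

\bibitem[Fis76]{Fischer}
G.~Fischer, \emph{Complex analytic geometry}, Lecture Notes in Math. 538, Springer, 1976.

\bibitem[GH18]{GH}
I.~Glazer and Y.~I.~Hendel, \emph{On singularity properties of convolutions of algebraic morphisms -- the general case}, with an appendix joint with G.~Kozma, arXiv:1811.09838.

\bibitem[IK12]{IK}
B.~Ivarsson and F.~Kutzschebauch, \emph{Holomorphic factorization of mappings into $\SL_n(\CC)$}, Ann. of Math. 175 (2012), 45--69.

\bibitem[LST19]{LST}
M.~Larsen, A.~Shalev and P.~H.~Tiep, \emph{The probabilistic Waring problem for finite simple groups}, Ann. of Math. 190 (2019), 561--608.

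\bibitem[Ste65]{Steinberg}
R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965), 49--80.

\end{thebibliography}

\end{document}
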